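# Metallic leads and the metal-insulator transition at $E\neq0$: contact independence of conductance scaling in the Anderson model

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Scaling theory [1] describes the metal-insulator transition (MIT) of the Anderson model [2] through the conductance of a cube of side $L$. A cube has a conductance only after leads have been attached, so one has to know which features of the result belong to the sample and which to the contacts.

Croy, Römer and Schreiber [3] met this problem when they took conductance scaling [4] away from the band centre. At $E=-5$, in units of the hopping, ordinary leads showed no sign of a transition. Signs of scaling returned when the band centre of the leads was shifted to the Fermi energy. With shifted leads and disorder $W=12$ they found a mobility edge between $-8.1$ and $-8.2$, an exponent $\nu=1.59\pm0.18$, and a conductivity compatible with a power law. They left the influence of the leads as an open problem.

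Later transfer-matrix work, which needs no leads, gave $\nu=1.571\pm0.008$ for the disorder-driven transition [5]. Proofs of extended states and of diffusion at weak disorder have recently been announced for the infinite lattice [6, 7]. Contacts have been studied numerically [8, 9] and within self-consistent approximations [10]. The closest rigorous results are those of Bruneau, Jakšić, Last and Pillet [11, 12], who control the conductance of a one-dimensional chain by its transfer matrix for general reservoirs.

Such a comparison extends easily to many channels if all of them are open with velocities bounded below, because a change of leads is then a bounded change of basis. The leads of [3], shifted or not, have a positive fraction of closed channels. For them a comparison valid for every potential is false (Section 5.2), and we know of no earlier statistical comparison that is uniform in the size.

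Here we prove one. Let $g_*$ be the conductance computed from the singular values of the bare transfer matrix. For every dimension $d\ge2$, every energy, every $W>0$ and all lattice leads whose band contains $E$ in its interior, large cubes satisfy

$$
C^{-1}\langle g_*\rangle\le\langle g\rangle\le C\langle g_*\rangle,
\qquad
\bigl|\langle\ln g\rangle-\langle\ln g_*\rangle\bigr|\le C. \tag{1}
$$

Here $g$ is the two-terminal or the four-terminal conductance, and $C$ does not depend on $L$. No scaling hypothesis enters, so (1) holds in the metal, in the insulator and at the transition. It follows that the leads cannot change the localisation length, the mobility edge or the critical exponents.

## 2 The Anderson Model with Leads

### 2.1 Two-Terminal and Four-Terminal Conductance

The sample consists of $L$ slices, each a copy of $S=\{1,\dots,M\}^{d-1}$ with hard wall or periodic boundary conditions. Distances in $S$ are taken in the maximum norm, on the torus in the periodic case. With $h$ the adjacency matrix of $S$, the Hamiltonian is

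$$
(H\psi)_n=\psi_{n-1}+\psi_{n+1}+(h+V_n)\psi_n,\qquad \psi_n\in\mathbb C^S,
$$

where terms outside the sample are omitted. The diagonal matrices $V_n$ contain the potentials $v_y$ at the sites $y=(n,x)$. These are independent and uniform on $[-W/2,W/2]$.

We write $\langle\cdot\rangle$ for the disorder average, and $\langle\cdot\rangle_P$ for the average over the potentials in a set $P$ with the others fixed. The scalar product $(\cdot,\cdot)$ is antilinear in its first entry, $e_y$ is the unit vector at $y$, and $\operatorname{Im}B=(B-B^\dagger)/2i$.

A lead is described by a self-energy $\Sigma=\Sigma^T$ on $\mathbb C^S$ with $\Gamma=-2\operatorname{Im}\Sigma\ge0$. We attach $\Sigma$ to slice $1$ and $\Sigma'$ to slice $L$. The two-terminal conductance is [13]

$$
g_2=\operatorname{Tr}\,\Gamma G_{1L}\Gamma'(G_{1L})^\dagger,\qquad G=A^{-1},\qquad A=E-H-\Sigma-\Sigma'. \tag{2}
$$

Since $G=G^T$, it is unchanged when left and right are interchanged. For identical leads with $\mathcal N=\operatorname{rank}\Gamma$ open channels, the four-terminal conductance used in [3] is defined by $1/g_4=1/g_2-1/\mathcal N$.

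A *lattice lead* is a clean semi-infinite bar with cross-section $S$, on-site energy $U$, hopping $\tau>0$ and coupling $\tau_c>0$ to the sample. Its self-energy is

$$
\Sigma=\frac{\tau_c^2}{\tau}\,\zeta(\lambda-h),\qquad \lambda=\frac{E-U}{\tau}.
$$

Here $\zeta(u)=u/2-i\sqrt{1-u^2/4}$ for $|u|<2$. Otherwise $\zeta(u)$ is the real root of $\zeta+1/\zeta=u$ with $|\zeta|\le1$. Ordinary leads have $U=0$ and shifted leads have $U=E$, both with $\tau=\tau_c=1$. If $|\lambda|\ge2d$, then $\Gamma=0$ and no current flows.

### 2.2 Admissible Leads

The proof uses one property of a lead: it absorbs a localised wave packet near every point of the contact.

**Definition.** Let $K$ be a positive integer and $M\ge4K$. A lead is *$K$-admissible* if there are a set $S_0\subset S$, within distance $K$ of every point of $S$, and unit vectors $f_x\in\mathbb C^S$, $x\in S_0$, such that

$$
\sum_{x\in S_0}|(f_x,w)|^2\le K\,(w,\Gamma w)\quad\text{for all }w\in\mathbb C^S, \tag{3}
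$$

$$
|f_x(x')|+|(\Sigma f_x)(x')|\le K(1+|x-x'|)^{-d}. \tag{4}
$$

**Lemma 1.** *A lattice lead with $|\lambda|<2d$ is $K$-admissible for all $M\ge4K$, with $K$ independent of $M$ and locally uniform in $\lambda,\tau,\tau_c$. The fraction $\mathcal N/|S|$ is bounded below, with the same uniformity.*

*Proof.* Write $\lambda=2d\cos k_0$ with $0<k_0<\pi$, and put $\varepsilon_0=2(d-1)\cos k_0$. Then $|\lambda-\varepsilon_0|<2$. Choose a smooth real function $\chi$ that equals $1$ near $\varepsilon_0$ and has compact support in $\{\varepsilon:|\lambda-\varepsilon|<2\}$. There is an interval $\mathcal I\subset(0,\pi)$ about $k_0$ such that $\chi=1$ on every transverse mode whose wave numbers all lie in $\mathcal I$. For large $M$ these modes form a positive fraction of all modes, and they are open.

In the periodic case, translation invariance now bounds $\|\chi(h)e_x\|$ below, and we take $S_0=S$. For hard walls, let $S_0$ consist of the points whose coordinates $x_l$ all lie in $[x_0,M+1-x_0]$. Summing a geometric series over the wave numbers $k\in\pi\mathbb Z/(M+1)$ gives

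$$
\frac2{M+1}\sum_{k\in\mathcal I}\sin^2(kx_l)\ge\frac{|\mathcal I|}{\pi}-\frac1{M+1}-\frac1{2x_0}.
$$

The product of the left sides over $l$ is at most $\|\chi(h)e_x\|^2$. This norm is therefore bounded below on $S_0$ for a large fixed $x_0$ and all large $M$.

Set $f_x=\chi(h)e_x/\|\chi(h)e_x\|$. Then (3) holds because $\chi(h)^2$ is bounded by a multiple of $\Gamma$. The functions $\chi$ and $\zeta(\lambda-\cdot)\chi$ are smooth, so polynomials of degree $n$ approximate them on $[-2d,2d]$ with error $O(n^{-d})$. Such a polynomial in $h$ has no matrix elements beyond distance $n$, which gives (4). The same $\chi$ serves for nearby parameters. ∎

From now on, constants $c,C,\gamma>0$ depend only on $d$, $K$, an upper bound on $|E|$, and positive lower and upper bounds on $W$. They may change from line to line. They never depend on $L$ or $M$.

### 2.3 A Conductance without Leads

The transfer matrix of the sample is

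$$
T=T_L\cdots T_1,\qquad T_n=\begin{pmatrix}E-h-V_n&-1\\1&0\end{pmatrix}.
$$

Its singular values come in pairs $e^{\pm\theta_l}$, and we define

$$
g_*=\sum_{l=1}^{|S|}\cosh^{-2}\theta_l. \tag{5}
$$

This is Pichard's expression [14], taken in the site basis. Since $\|T_n^{\pm1}\|\le C$, removing an end slice changes each ordered $\theta_l$ by a bounded amount, and hence changes $g_*$ by a bounded factor. Also $|S|e^{-CL}\le g_*\le|S|$.

We call the lead $\Sigma=-i$ *ideal*. The following fact is standard.

**Lemma 2.** *With two ideal leads, $g_2=g_*$.*

*Proof.* Use the variables $\psi^\pm=\psi_n\pm i\psi_{n+1}$. This change of basis is unitary up to a scalar. By current conservation $T$ preserves $\|\psi^+\|^2-\|\psi^-\|^2$. The polar decomposition of a pseudo-unitary matrix [14] then shows that the block $T^{--}$ has singular values $\cosh\theta_l$.

Let $\psi=G\varphi$ with $\varphi$ on slice $L$. It solves the transfer recursion with $\psi_0=-i\psi_1$ and $\psi_{L+1}=\varphi-i\psi_L$. Thus $(\psi^+,\psi^-)=(0,-2i\psi_1)$ at $n=0$, and $\psi^-=-i\varphi$ at $n=L$. Hence $2G_{1L}=(T^{--})^{-1}$, and (2) becomes (5). ∎

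## 3 Green's Function Method

The aim of this section is to show that a wave near the contact cannot hide in the closed channels.

Throughout the section, $L\ge5$, the left lead is $K$-admissible, and the right lead is arbitrary. The potentials on slices $n\ge5$ are fixed and arbitrary. Averages, probabilities and norms $\|F\|_p=\langle|F|^p\rangle^{1/p}$ refer to the first four slices.

We replace $E$ by $E+i\eta$ in $A$, with $0<\eta\le1$. All constants are independent of $\eta$. Then $A$ is invertible, even if some potentials are moved into the lower half plane, and

$$
-\operatorname{Im}G=G^\dagger(\operatorname{Im}A)G\ge\tfrac12G^\dagger\Gamma G. \tag{6}
$$

We use the extension of Minami's estimate [15] due to Graf and Vaghi [16, Lemma 2]. It states that an $n\times n$ matrix $B$ with $\operatorname{Im}B>0$ satisfies

$$
\int_{\mathbb R^n}\det\operatorname{Im}\bigl[(\operatorname{diag}v-B)^{-1}\bigr]\,dv\le\pi^n .
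$$

By the Schur complement formula, it gives for any set $J$ of sites

$$
\bigl\langle\det(-\operatorname{Im}G)_{JJ}\bigr\rangle_J\le(\pi/W)^{|J|}. \tag{7}
$$

### 3.1 Typical Values of Amplitudes

An *amplitude* is either a function $F=(\varphi',G\varphi)$ with fixed vectors $\varphi,\varphi'$, or the constant $1$. Its typical value over a set $P$ of sites in the first four slices is

$$
[F]_P=\exp\langle\ln|F|\rangle_P .
$$

This is a function of the potentials outside $P$. The next lemma draws on fractional-moment averaging [17, 18] and on Mahler's comparison of geometric means with norms of polynomials [19].

**Lemma 3.** *Let $n=|P|$, and fix $0<s<1$.*

*(a) If $[F_2]_P>0$, then $\langle|F_1/F_2|^s\rangle_P\le C_s^n\,([F_1]_P/[F_2]_P)^s$.*

*(b) Let $F^\alpha$ be obtained by replacing the potentials in $P$ by numbers $\alpha_y$ with $\operatorname{Im}\alpha_y\le-1$ and $|\alpha_y|\le|E|+100d^2$. Then $|F^\alpha|\le C^n[F]_P$.*

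*(c) If $z\in P$, then $[(\varphi',Ge_z)]_P\,[(e_z,G\varphi)]_P\le C\,[(\varphi',G\varphi)]_P$.*

*(d) Let $y,z$ be neighbouring sites in $\{2,3\}\times S$, and let $P$ contain all their neighbours. Then $\psi=G\varphi$ satisfies $[\psi(z)]_P\le C[\psi(y)]_P$.*

*Proof.* By Cramer's rule $F=N/D$, where $D=\det A$ and $N$ have degree at most one in each potential. Let $\|N\|$ be the maximum of $|N|$ over the allowed potentials in $P$.

In one variable, a polynomial of degree one with root $w$ satisfies $|N(v')/N(v)|\le1+W/|v-w|$. The $s$th power of the right side has bounded average, uniformly in $w\in\mathbb C$. Apply this in each variable in turn, with $v'$ a maximiser of $|N|$. For $N\not\equiv0$ we obtain

$$
\langle|N|^{-s}\rangle_P\le C_s^n\|N\|^{-s},\qquad C^{-n}\|N\|\le[N]_P\le\|N\|. \tag{8}
$$

The second statement follows from the first by Jensen's inequality. Since $F_1/F_2=N_1/N_2$, this proves (a).

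For (b), linear interpolation in each variable gives $|N(\alpha)|\le C^n\|N\|$. The determinant has no zero when all potentials lie in the closed lower half plane. As a function of one of them it is therefore constant or has its root $w$ in the upper half plane. In the latter case $|v-w|/|\alpha_y-w|\le1+|v-\alpha_y|$. Changing one variable at a time gives $\|D\|\le C^n|D(\alpha)|$, and (b) follows from (8).

For (c), first take $P=\{z\}$. With $F=(\varphi',G\varphi)$ and $\partial=\partial/\partial v_z$,

$$
(\varphi',Ge_z)(e_z,G\varphi)=\partial F=\frac{D\,\partial N-N\,\partial D}{D^2}.
$$

The numerator is bounded by $C\|N\|\|D\|$, so (8) gives the claim. For larger $P$, average the logarithm of this inequality over the other sites. The constant does not change.

For (d), let $P_0$ consist of $y$, $z$ and their neighbours. Choose $\alpha=E-i$ at $y,z$ and $\alpha=-100d^2i$ on the rest of $P_0$. The block of $A$ on $\{y,z\}$ becomes

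$$
\begin{pmatrix}i(1+\eta)&-1\\-1&i(1+\eta)\end{pmatrix}.
$$

Its inverse has norm at most $1$ and off-diagonal entries of modulus at least $1/5$.

If $\Pi$ is an orthogonal projection and $B$ is invertible with $\operatorname{Im}B\ge\kappa\Pi$, then $\|\Pi B^{-1}\Pi\|\le1/\kappa$ by the Cauchy–Schwarz inequality. Eliminating all other sites therefore changes the block by at most $(2d)^2/(100d^2)=1/25$ in norm. Its inverse changes by at most $1/24$, so $|G^\alpha(y,z)|\ge1/10$.

By (b), $[G(y,z)]_{P_0}\ge c$. Averaging logarithms gives $[G(y,z)]_P\ge c$. Now apply (c) with $\varphi'=e_y$. ∎

### 3.2 Coupling to the Open Channels

Fix $x\in S$ and let $B_R\subset S$ be the ball of radius $R$ about $x$. Put

$$
Q_R=\{2,3\}\times B_R,\qquad P_R=\{1,2,3,4\}\times B_{R+1}.
$$

In this subsection and the next, $a\lesssim b$ means $a\le\exp(CR^{d-1})\,b$. Applying Lemma 3(d) along a path gives, for every $\psi=G\varphi$,

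$$
[\psi(y)]_{P_R}\lesssim[\psi(z)]_{P_R}\qquad(y,z\in Q_R). \tag{9}
$$

We regard the vectors $f_{x'}$ as supported on slice $1$.

**Lemma 4.** *For each integer $R$ with $4K\le R\le M$ there is an event $\Omega_R$, depending only on the potentials outside $P_R$, on which every $\psi=G\varphi$ satisfies*

$$
[\psi(y)]_{P_R}\lesssim\max_{x'\in S_0\cap B_R}[(f_{x'},\psi_1)]_{P_R}\qquad(y\in Q_R). \tag{10}
$$

*The event $\Omega_M$ is certain, and the complement of $\Omega_R$ has probability*

$$
\beta_R\le2(C/R)^{cR^{d-1}}. \tag{11}
$$

*Proof.* By (4), $|(f_{x'},f_{x''})|\le C(1+|x'-x''|)^{-d}$, which is summable in dimension $d-1$. Let $I$ be a maximal $\rho$-separated subset of $S_0\cap B_{R/2}$. For a large fixed $\rho$, the Gram matrix $\Phi$ of the $f_{x'}$, $x'\in I$, satisfies $\|\Phi-1\|\le1/4$. Every point of $B_{R/4}$ lies within $K+\rho$ of $I$, so $k=|I|\ge cR^{d-1}$.

Let $t_{x'}$ equal $f_{x'}$ on slice $1$, equal $(E+i\eta-h-V_1-\Sigma)f_{x'}$ on slice $2$, and vanish elsewhere. Then $a_{x'}=At_{x'}$ is supported on slices $2$ and $3$. By (4) it obeys the deterministic bound

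$$
|a_{x'}(n,x'')|\le C(1+|x'-x''|)^{-d}. \tag{12}
$$

With $u_{x'}(z)=(f_{x'},Ge_z)$, the identity $GA=1$ gives

$$
\Phi_{x'x''}=\sum_{z\in\{2,3\}\times S}u_{x'}(z)\,a_{x''}(z).
$$

Let $\Phi^{\rm far}$ be the part of this sum with $z\notin Q_R$.

Let $\mathcal D$ be the event that $|u_{x'}(z)|\le\delta$ for all $x'\in I$ and $z\in Q_R$. By (12) we can choose $\delta=c/k$ so that $\|\Phi-\Phi^{\rm far}\|\le1/4$ on $\mathcal D$. Thus

$$
|\det\Phi^{\rm far}|\ge2^{-k}\quad\text{on }\mathcal D. \tag{13}
$$

For a set $J$ of $k$ sites, let $u_J=(u_{x'}(z))_{x'\in I,z\in J}$. By (3) and (6), $u_J^\dagger u_J\le2K(-\operatorname{Im}G)_{JJ}$. Hence (7) gives $\langle|\det u_J|\rangle\le C^k$.

Expand $\det\Phi^{\rm far}$ by the Cauchy–Binet formula, and bound each minor of $a$ by the permanent of the bounds (12). The sum of these permanents over $J$ is at most the product, over $x'\in I$, of the sums of (12) over $z\notin Q_R$. Each such sum is at most $C/R$, since $x'\in B_{R/2}$. Therefore

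$$
\langle|\det\Phi^{\rm far}|\rangle\le(C/R)^k.
$$

With (13) this gives $\operatorname{Prob}(\mathcal D)\le(C/R)^k$. For $R=M$ we have $\Phi^{\rm far}=0$, so $\mathcal D$ is empty.

Define $\Omega_R=\{\langle1_{\mathcal D}\rangle_{P_R}\le1/2\}$. Markov's inequality gives (11) for $R>C$, and (11) is trivial otherwise.

On $\Omega_R$, some pair $(x',z)\in I\times Q_R$ has $|u_{x'}(z)|>\delta$ with conditional probability at least $1/(2k|Q_R|)$. Lemma 3(a), with $F_2=1$ and $s=1/2$, then gives $1\lesssim[u_{x'}(z)]_{P_R}$. By Lemma 3(c), $[\psi(z)]_{P_R}\lesssim[(f_{x'},\psi_1)]_{P_R}$. Combining this with (9) proves (10). ∎

The probability (11) decays faster than the constants in $\lesssim$ grow. Put $\Omega_{4K-1}=\emptyset$ and $\beta_{4K-1}=1$. The events $\Omega_R\setminus\Omega_{R-1}$ cover the probability space, and for any fixed $C',\epsilon>0$,

$$
\sum_{R=4K}^{M}e^{C'R^{d-1}}\beta_{R-1}^{\,\epsilon}\quad\text{is bounded uniformly in }M. \tag{14}
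$$

### 3.3 Wave Amplitude and Outgoing Current

For $\psi=G\varphi$, define the current into the left lead and a local part of it by

$$
j=(\psi_1,\Gamma\psi_1),\qquad X_x^2=\sum_{x'\in S_0}e^{-|x-x'|}\,|(f_{x'},\psi_1)|^2 .
$$

By (3),

$$
\sum_{x\in S}X_x^2\le Cj. \tag{15}
$$

**Lemma 5.** *Let $y=(2,x)$ or $y=(3,x)$. For every fixed $\varphi$,*

$$
\bigl\langle(|\psi(y)|/X_x)^{1/4}\bigr\rangle\le C. \tag{16}
$$

*There is an absolute constant $p>1$ such that, if $\varphi$ vanishes on the first four slices,*

$$
\|\psi(y)\|_p\le C\|X_x\|_2. \tag{17}
$$

*Proof.* If $\psi(y)$ vanishes identically, we read the ratio as zero and there is nothing to prove. Otherwise its typical values are almost surely positive.

*Step 1: proof of (16).* On $\Omega_R$, (10) and Lemma 3(a) give $\langle(|\psi(y)|/X_x)^{1/2}\rangle_{P_R}\lesssim1$. By the Cauchy–Schwarz inequality, the event $\Omega_R\setminus\Omega_{R-1}$ contributes $\lesssim\beta_{R-1}^{1/2}$ to (16). Sum over $R$ using (14).

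*Step 2: a moment of $G$ of order greater than one.* We show that for $p_0=18/17$ and every $z$ in the first four slices,

$$
\|G(y,z)\|_{p_0}\le C. \tag{18}
$$

Write $G(y,y)=1/(w-v_y)$, where $w$ is independent of $v_y$ and $\operatorname{Im}w>0$. For the source $e_y$, (6) and (15) give $X_x^2\le C|G(y,y)|^2\operatorname{Im}w$. Hence (16) implies $\langle(\operatorname{Im}w)^{-1/8}\rangle\le C$.

Let $\widetilde G$ be $G$ with $v_y$ replaced by $-i$. The ratio $G(y,z)/G(y,y)$ does not depend on $v_y$, so

$$
G(y,z)=\widetilde G(y,z)\,\frac{w+i}{w-v_y}.
$$

Averaging over $v_y$ gives

$$
\langle|G(y,z)|^{p_0}\rangle_{\{y\}}\le C|\widetilde G(y,z)|^{p_0}\bigl(1+(\operatorname{Im}w)^{1-p_0}\bigr).
$$

The identity in (6) gives $|\widetilde G(y,z)|^2\le-\operatorname{Im}\widetilde G(z,z)$. This has bounded mean by (7) if $z\ne y$, and is at most $1$ if $z=y$. Hölder's inequality now proves (18), because $2(p_0-1)/(2-p_0)=1/8$.

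*Step 3: interpolation.* Let $\varphi$ vanish on the first four slices. Fix $R$, and put $P=P_R$ and

$$
m=[\psi(y)]_P,\qquad Y=\max_{z\in P}\frac{[\psi(z)]_P}{m},\qquad Z=1+\sum_{z\in P}|G(y,z)|.
$$

Both $m$ and $Y$ depend only on potentials outside $P$. We claim that

$$
\langle m^21_{\Omega_R}\rangle\lesssim\langle X_x^2\rangle,\qquad
\langle Z^{p_0}\rangle\lesssim1,\qquad
\langle Y^{1/2}\rangle\lesssim1. \tag{19}
$$

The first bound follows from (10) and Jensen's inequality, and the second from (18).

For the third, Jensen's inequality gives $\langle Y^{1/2}\rangle\le\sum_{z\in P}\langle|\psi(z)/\psi(y)|^{1/2}\rangle$. The Schrödinger equation on slices $2$ and $3$ expresses $\psi_1$ and $\psi_4$ locally through $\psi_2$ and $\psi_3$. Thus $|\psi(z)|\le C\sum_{z'\in Q_{R+2}}|\psi(z')|$ for $z\in P$. Lemma 3(a) and (9), applied in $P_{R+2}$, complete the proof of (19).

Let $\psi^\alpha$ be the solution with all potentials in $P$ equal to $-i$. The resolvent identity reads

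$$
\psi(y)=\psi^\alpha(y)+\sum_{z\in P}G(y,z)(v_z+i)\psi^\alpha(z).
$$

Lemma 3(b) therefore gives $|\psi(y)|\lesssim mYZ$. Lemma 3(a) gives $\langle|\psi(y)|^s\rangle_P\lesssim m^s$ for $s=0.995$.

Put $q=0.9s+0.1p_0$, so that $1<q<1.01$. Interpolating between these two bounds,

$$
\langle|\psi(y)|^q\rangle_P\lesssim m^q\,Y^{p_0/10}\,\langle Z^{p_0}\rangle_P^{1/10}.
$$

Since $q/2+p_0/5+1/10<1$, Hölder's inequality and (19) give $\|\psi(y)1_{\Omega_R}\|_q\lesssim\|X_x\|_2$.

Finally, fix $p\in(1,q)$. Then

$$
\|\psi(y)\|_p\le\sum_R\|\psi(y)1_{\Omega_R}\|_q\;\beta_{R-1}^{1/p-1/q},
$$

and (14) proves (17). ∎

## 4 Dependence of the Conductance on the Leads

### 4.1 Replacing One Contact

Let $g'$ be the conductance of slices $5,\dots,L$, with an ideal lead on slice $5$ and the original right lead.

**Proposition 6.** *Let $L\ge5$, let the left lead be $K$-admissible, and let $\Gamma'\neq0$. For arbitrary fixed potentials on slices $n\ge5$, the averages over the first four slices satisfy*

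$$
\langle g_2\rangle\le Cg',\qquad\langle(g'/g_2)^\gamma\rangle\le C.
$$

*Proof.* We first keep $\eta>0$. Let $\psi=G\varphi$ with $\varphi$ on slice $L$, and put $\psi^\pm=\psi_4\pm i\psi_5$.

Let $G^0$ be the Green's function of the shortened sample with its ideal lead. It does not depend on the potentials being averaged. The equations for $\psi$ on slices $n\ge5$ give $\psi_5=(G^0\varphi)_5+G^0_{55}\psi^+$, that is,

$$
\psi^-=r_0\psi^++b,\qquad r_0=1-2iG^0_{55},\qquad b=-2i(G^0\varphi)_5.
$$

By (6), $-\operatorname{Im}G^0_{55}\ge(G^0_{55})^\dagger G^0_{55}$, so $\|r_0\|\le1$. The current that $\varphi$ sends into the ideal lead is $j_0=\|b\|^2/2$.

Pair the equations on the first four slices with $\psi$ and take imaginary parts. This gives $\operatorname{Im}(\psi_4,\psi_5)\ge j/2$, or equivalently $\|\psi^-\|^2-\|\psi^+\|^2\ge2j$. Since $\|\psi^--b\|\le\|\psi^+\|$, we obtain

$$
j+j_0\le\operatorname{Re}(b,\psi^-)\le\sum_{x\in S}|b(x)|\,|\psi^-(x)|. \tag{20}
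$$

Both bounds of the proposition come from this inequality.

The equations on slices $3$ and $4$ bound $|\psi^-(x)|$ by $C$ times the sum of $|\psi|$ over sites of slices $2$ and $3$ within transverse distance $2$ of $x$. Moreover $X_{x'}\le eX_x$ when $|x-x'|\le2$. Lemma 5 therefore gives

$$
\|\psi^-(x)\|_p\le C\|X_x\|_2,\qquad\operatorname{Prob}\bigl(|\psi^-(x)|>tX_x\bigr)\le Ct^{-1/4}. \tag{21}
$$

Average (20) and use (21), (15) and the Cauchy–Schwarz inequality. The result is $\langle j\rangle\le C\|b\|\langle j\rangle^{1/2}$. Since $\langle j\rangle$ is finite for $\eta>0$,

$$
\langle j\rangle\le Cj_0. \tag{22}
$$

For the other direction, assume $b\ne0$ and split the sum in (20) according to whether $|\psi^-(x)|\le tX_x$. The terms satisfying this inequality add up to at most $Ct\|b\|\sqrt j$. By Hölder's inequality, (21), (15) and (22), the remaining terms have total mean at most $C\|b\|^2t^{-\epsilon}$, where $\epsilon=(1-1/p)/4$.

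The whole sum is at least $\|b\|^2/2$. If $j\le cj_0/t^2$ with $c$ small, the remaining terms must therefore exceed $\|b\|^2/4$. Markov's inequality gives $\operatorname{Prob}(j\le cj_0/t^2)\le Ct^{-\epsilon}$. Thus, with $\gamma=\epsilon/4$,

$$
\langle(j_0/j)^\gamma\rangle\le C. \tag{23}
$$

Now let $\varphi$ run over the columns of $(\Gamma')^{1/2}$. The currents $j$ add up to $g_2$, and the currents $j_0$ add up to $g'$. Summing (22) gives the first claim. Convexity of $u\mapsto u^{-\gamma}$ gives

$$
(g'/g_2)^\gamma\le\sum_{\varphi:\,j_0>0}\frac{j_0}{g'}\,(j_0/j)^\gamma,
$$

so (23) gives the second.

It remains to let $\eta\to0$. At $\eta=0$, a null vector of the shortened system must vanish on the slice carrying the ideal lead. It then vanishes everywhere by the transfer recursion, so $G^0$ exists. The same argument shows $\det A\neq0$ when all potentials on the first four slices equal $-i$. Thus $\det A$ is a nonzero polynomial in these potentials, and $G$ exists almost surely. Both conductances converge as $\eta\to0$, and Fatou's lemma finishes the proof. ∎

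### 4.2 Average and Typical Conductance

From here on $\eta=0$, and $\langle\cdot\rangle$ is again the full disorder average.

**Theorem 1.** *Let $d\ge2$, $W>0$, $E\in\mathbb R$ and $L\ge9$, and let both leads be $K$-admissible. Let $\partial$ be the union of the first four and the last four slices. For every value of the potentials outside $\partial$,*

$$
\langle g_2/g_*\rangle_\partial\le C,\qquad\langle(g_*/g_2)^\gamma\rangle_\partial\le C, \tag{24}
$$

*with $C,\gamma>0$ independent of these potentials and of $L$ and $M$. Consequently (1) holds for $g=g_2$, and*

$$
\operatorname{Prob}\bigl(|\ln g_2-\ln g_*|>u\bigr)\le Ce^{-\gamma u}\qquad(u>0). \tag{25}
$$

*Proof.* Apply Proposition 6 at the left end, and then at the right end of the shortened sample. This proves (24) with $g_*$ replaced by the conductance of slices $5,\dots,L-4$ between ideal leads. By Lemma 2 and the remark after (5), that conductance differs from $g_*$ by a bounded factor.

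Markov's inequality gives (25), which implies the logarithmic bound in (1). Jensen's inequality and (24) give $c\le\langle g_2/g_*\rangle_\partial\le C$. Since $g_*$ varies by at most a bounded factor as a function of the potentials in $\partial$, the bound on $\langle g_2\rangle$ follows. ∎

### 4.3 Subtraction of the Contact Resistance

Write $g_4=g_2/\mathcal R$, where $\mathcal R=1-g_2/\mathcal N$. To control $g_4$ we must show that nearly perfect transmission is very unlikely. In this subsection constants may also depend, locally uniformly, on the lead parameters.

**Theorem 2.** *Take $W>0$, two identical lattice leads with $|\lambda|<2d$, and $M$ sufficiently large. Then*

$$
\operatorname{Prob}(\mathcal R\le\epsilon)\le(C\epsilon)^{\mathcal N/8}\qquad(\epsilon>0). \tag{26}
$$

*For $g=g_4$, the logarithmic bound in (1) holds for all $L\ge9$. The bound on the mean holds for $9\le L\le M^{d-1}$, and in particular for cubes.*

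*Proof.* Let $\Psi=G_{11}\Gamma^{1/2}$, and let $\Pi$ project onto the range of $\Gamma$. The reflection matrix is $r=\Pi-i\Gamma^{1/2}\Psi$. The identity $G-G^\dagger=-iG(\Gamma+\Gamma')G^\dagger$ gives $\operatorname{Tr}rr^\dagger=\mathcal N\mathcal R$. Put $m=\lceil\mathcal N/2\rceil$. By Lemma 1, $m\ge c|S|$.

Suppose $\mathcal R\le\epsilon\le1/8$. Then $r$ has norm at most $1/2$ on an $m$-dimensional subspace of the range of $\Gamma$. Since $\|\Gamma\|\le C$, the matrix $\Psi$ has $m$ singular values at least $c$. The principal minors of $\Psi\Psi^\dagger$ of order $m$ thus add up to at least $c^{2m}$. There are at most $2^{|S|}\le C^m$ of them. Hence some set $J\subset S$ of $m$ rows satisfies

$$
\det\Psi_J\Psi_J^\dagger\ge c_1^m
$$

with a constant $c_1>0$. Let $\mathcal E_J$ be the event that this holds and $\mathcal R\le\epsilon$.

Take two configurations $v,\tilde v\in\mathcal E_J$ that differ only on $\{1\}\times J$. The resolvent identity and $G=G^T$ give

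$$
r-\tilde r=-i\,\Psi_J^T\operatorname{diag}(v-\tilde v)\,\widetilde\Psi_J.
$$

The product of the $m$ largest singular values of the right side is at least $c_1^m\prod_y|v_y-\tilde v_y|$, with $y$ running over $\{1\}\times J$. The squared Hilbert–Schmidt norm of the left side is at most $8\epsilon m$. By the inequality of arithmetic and geometric means,

$$
\prod_y|v_y-\tilde v_y|\le(C\epsilon)^{m/2}.
$$

Fix the potentials outside $\{1\}\times J$, and one $\tilde v\in\mathcal E_J$ with these values if there is any. Since $\langle|v_y-\tilde v_y|^{-1/2}\rangle_{\{y\}}\le C$, Markov's inequality gives $\operatorname{Prob}(\mathcal E_J)\le(C\epsilon)^{m/4}$. Summing over $J$ proves (26) for $C\epsilon\le1$, where we take $C\ge8$. For larger $\epsilon$ it is trivial.

For $\mathcal N\ge24$, (26) gives $\langle\mathcal R^{-2}\rangle\le C$. Hence $0\le\langle\ln g_4\rangle-\langle\ln g_2\rangle\le C$. By the Cauchy–Schwarz inequality we also have

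$$
\langle g_2\rangle\le\langle g_4\rangle\le\epsilon^{-1}\langle g_2\rangle+C\mathcal N(C\epsilon)^{\mathcal N/16}.
$$

For $L\le|S|$, Theorem 1 gives $\langle g_2\rangle\ge c|S|e^{-CL}\ge c\mathcal Ne^{-C\mathcal N}$. A small fixed $\epsilon$ therefore makes the last term at most $C\langle g_2\rangle$. Theorem 1 completes the proof. ∎

## 5 The MIT away from the Band Centre

### 5.1 Critical Parameters

Take cubes, $L=M$. Let $\mu$ be the parameter that drives the transition, either $E$ or $W$, varying in a compact interval on which $W>0$. The lead parameters may depend continuously on $\mu$, provided $|\lambda|<2d$ throughout. Then (1) holds uniformly in $\mu$.

For a conductance $g$, define the localisation length and the conductivity by

$$
\frac1\xi=\limsup_{L\to\infty}\frac{-\langle\ln g\rangle}{L},\qquad
\sigma=\limsup_{L\to\infty}\frac{\langle g\rangle}{L^{d-2}}.
$$

Say that $g$ *scales with critical point $\mu_c$ and exponent $\nu$* if, along all sequences $\mu_n$ and $L_n\to\infty$,

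$$
\langle\ln g\rangle\text{ is bounded}\iff|\mu_n-\mu_c|\,L_n^{1/\nu}\text{ is bounded}. \tag{27}
$$

This property follows from the usual one-parameter law $\langle\ln g\rangle=F(L^{1/\nu}\chi(\mu))+O(1)$. Here $F$ is continuous with $|F(u)|\to\infty$ as $|u|\to\infty$, and $\chi$ is smooth with a single, simple zero at $\mu_c$. The $O(1)$ term allows for any bounded corrections to scaling. Property (27) determines $\mu_c$ and $\nu$ uniquely, as one sees by taking $\mu_n=\mu_c$ and $|\mu_n-\mu_c|=L_n^{-1/\nu}$.

**Corollary.** *Let $g$ be $g_2$ or $g_4$, for any leads as above.*

1. *The localisation length $\xi(\mu)$ is exactly that of $g_*$.*
2. *The conductivity $\sigma(\mu)$ lies within a fixed factor of that of $g_*$. The set where it is positive, and the exponent of any power law with which it vanishes, do not depend on the leads.*
3. *The conductance $g$ scales with $(\mu_c,\nu)$ if and only if $g_*$ does. Scaling for one choice of leads therefore implies scaling for all, with the same critical point and exponent.*

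*Statements 1 and 3 also hold with $\ln\langle g\rangle$ in place of $\langle\ln g\rangle$.*

*Proof.* By (1), replacing $g$ by $g_*$ changes both $\langle\ln g\rangle$ and $\ln\langle g\rangle$ by amounts bounded uniformly in $\mu$ and $L$. Each statement follows from the definitions. ∎

### 5.2 Shifted and Unshifted Leads

Now let $d=3$. Shifted leads have $\lambda=0$ at every energy. The corollary therefore justifies the shifting technique of [3] at all energies, including those outside the clean band. The mobility edge and exponent that it estimates at $W=12$ are properties of the sample alone.

Unshifted leads carry no current for $|E|\ge6$. For every $|E|<6$ they give the same critical parameters as shifted leads. If the shifted-lead conductance scales at $E=-5$, then the missing transition in the unshifted data of [3] must be a finite-size effect. Large corrections are plausible there: with hard walls and $M=14$, only 13 of the 196 channels are open.

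Disorder is essential to these conclusions. Take zero potential and $E=-5$. Unshifted leads give perfect transmission, $g_2=\mathcal N\ge cL^2$.

With shifted leads, each open mode has transverse energy $|\varepsilon|<2$ and sees a chain with $|E-\varepsilon|>3$. The hopping and the two self-energies of this chain form a matrix with absolute row sums at most $2$. The Neumann series bounds its end-to-end Green's function by $(2/3)^{L-1}$, so

$$
g_2\le4L^2(2/3)^{2L-2}.
$$

Shifting the leads thus turns a perfect conductor into an apparent insulator, and no comparison uniform in $L$ can hold for every potential. Theorem 1 shows that four disordered slices at each end, with any $W>0$, remove this effect.

## 6 Conclusions

We have proved that the average and typical conductance of the Anderson model depend on the leads only through factors that stay bounded as the sample grows. The result covers closed channels, all energies and all positive disorder strengths, and both conductances used in [3]. The common reference is the transfer-matrix quantity (5). For the localisation length, the mobility edge and the critical exponents, this answers the question about leads left open in [3].

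The theorems do not establish one-parameter scaling itself or give a value of $\nu$. They do not compare the exponents at different points of the phase boundary. The constants depend on the leads and are too large to be useful at simulated sizes. In particular, amplitudes such as the critical conductance and the prefactor of $\sigma$ are shown to be comparable for different leads, and their equality is not claimed.

## References

1. E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan. *Phys. Rev. Lett.*, 42:673, 1979.
2. P. W. Anderson. *Phys. Rev.*, 109:1492, 1958.
3. A. Croy, R. A. Römer, and M. Schreiber. Localization of electronic states in amorphous materials: recursive Green's function method and the metal-insulator transition at $E\ne0$. arXiv:cond-mat/0602300, 2006.
4. K. Slevin, P. Markoš, and T. Ohtsuki. *Phys. Rev. Lett.*, 86:3594, 2001.
5. K. Slevin and T. Ohtsuki. *New J. Phys.*, 16:015012, 2014.
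6. OpenAI. Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three. Preprint, github.com/openai/math, 2026.
7. Y. Gao. Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model. arXiv:2612.44282.
8. B. K. Nikolić. Quantum transport through mesoscopic disordered interfaces, junctions, and multilayers. arXiv:cond-mat/0112020.
9. P. Markoš. Numerical analysis of the Anderson localization. arXiv:cond-mat/0609580.
10. I. M. Suslov. Conductance of finite systems and scaling in localization theory. arXiv:1204.5169.
11. L. Bruneau, V. Jakšić, and C.-A. Pillet. Landauer-Büttiker formula and Schrödinger conjecture. arXiv:1201.3190.
12. L. Bruneau, V. Jakšić, Y. Last, and C.-A. Pillet. Conductance and absolutely continuous spectrum of 1D samples. arXiv:1504.07285.
13. D. S. Fisher and P. A. Lee. *Phys. Rev. B*, 23:6851, 1981.
14. J.-L. Pichard and G. André. *Europhys. Lett.*, 2:477, 1986. For the polar decomposition see C. W. J. Beenakker, *Rev. Mod. Phys.*, 69:731, 1997.
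15. N. Minami. *Commun. Math. Phys.*, 177:709, 1996.
16. G. M. Graf and A. Vaghi. A remark on an estimate by Minami. arXiv:math-ph/0604033.
17. M. Aizenman and S. Molchanov. *Commun. Math. Phys.*, 157:245, 1993.
18. A. Elgart, M. Tautenhahn, and I. Veselić. *Ann. Henri Poincaré*, 12:1571, 2011.
19. K. Mahler. *J. London Math. Soc.*, 37:341, 1962.
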